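\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stein canonical extensions and varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compact K\"ahler manifold that maps onto a projective manifold of general type has no Stein canonical extension. This proves the Greb--Wong conjecture for all such manifolds, with no assumption on the fibers. As an application, we show that if a canonical extension is Stein then the Albanese map is surjective and has connected fibers.
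\end{abstract}

\noindent\textbf{\textit{Keywords:}} canonical extension; Atiyah extension; Stein manifold; Monge--Amp\`ere equation; variety of general type

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold with a K\"ahler form $\omega$. The class $[\omega]\in H^1(X,\Omega_X^1)$ defines an extension
$$0\to \cO_X\to \cV\to T_X\to 0 .$$
If $[\omega]$ is the first Chern class of a line bundle, this is the dual of its Atiyah extension. The complement
$$Z_\omega:=\PP(\cV)\setminus \PP(T_X)$$
is called a \emph{canonical extension} of $X$. It is an affine bundle over $X$ modelled on $\Omega_X^1$, and it is a holomorphic symplectic manifold.

D.~Greb and M.~L.~Wong \cite{GW} proved that $Z_\omega$ is Stein if $X$ has non-negative holomorphic bisectional curvature. They asked whether $Z_\omega$ is Stein exactly when $T_X$ is nef, and A.~H\"oring and T.~Peternell stated this as a conjecture \cite[Conjecture 1.1]{HP}. By \cite{DPS}, a manifold with nef tangent bundle is, up to a finite \'etale cover, a smooth family of Fano manifolds over a torus. So the conjecture predicts that a manifold with a Stein canonical extension cannot be mapped onto a curve of genus at least $2$, or onto any other variety of general type.

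This prediction does not follow from the case in which $X$ itself is of general type. The Stein property is not known to pass from $X$ to the base of a fibration. The main general obstruction, which is pseudoeffectivity of $T_X$, also says nothing here, as it can hold because of the fibers alone. Our aim is to prove the prediction for arbitrary fibers.

\begin{Theorem}\label{main}
Let $X$ be a compact K\"ahler manifold and let $f:X\to Y$ be a surjective holomorphic map onto a normal projective variety of positive dimension. Assume that one of the following holds:
\begin{enumerate}
\item $Y$ is smooth and of general type,
\item $Y$ is of general type and it has a finite map to a complex torus,
\item the smooth locus of $Y$ contains a smooth projective curve $C$ such that $\Omega_Y^1|_C$ is ample.
\end{enumerate}
Then no canonical extension of $X$ is Stein.
\end{Theorem}

The map $f$ need not be smooth or flat, and $X$ need not be projective. For these manifolds $T_X$ is not nef (see Remark \ref{not-nef}), so the Greb--Wong conjecture holds for them. The theorem applies to all finite \'etale covers of $X$, and this gives the following part of the expected structure theorem.

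\begin{Corollary}\label{albanese}
Let $X$ be a compact K\"ahler manifold with a Stein canonical extension. Then the Albanese map $a:X\to A$ is surjective and has connected fibers. Moreover, there is no prime divisor $D\subset A$ such that $a^*D=mD'$ for a divisor $D'$ and an integer $m\ge 2$.
\end{Corollary}

We do not prove the whole conjecture. Our results say nothing about projective bundles over abelian varieties, and we do not treat maps to varieties of general type that are only meromorphic.

\medskip

The proof uses the Stein property as a source of a priori estimates. The differential of a K\"ahler potential is a section of $Z_\omega$. If the corresponding metric is very degenerate, then the composition of this section with a plurisubharmonic exhaustion satisfies a maximum principle. This remains true for potentials that depend on parameters. In Theorem \ref{criterion} we deduce that certain classes, locally of the form ``$\omega$ plus a form on the parameter space'', cannot lie on the boundary of the K\"ahler cone.

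To prove Theorem \ref{main} we take $C$ as the parameter space. The graph of $C\hookrightarrow Y$ can be contracted in $Y\times C$. Using this contraction we construct a boundary class of the forbidden type on a generically finite cover of $X\times C$.

\subsection*{Relation to other work}

H\"oring and Peternell \cite{HP} proved that if $Z_\omega$ is Stein then $T_X$ is pseudoeffective. They deduced that $X$ is not of general type, and they proved the conjecture for non-uniruled projective manifolds of dimension at most $3$. They also excluded unstable ruled surfaces over curves of genus at least $2$, and the semistable ones were excluded by N.~M\"uller \cite{Mu}. These results on ruled surfaces are the closest predecessors of Theorem \ref{main}. The theorem also covers the non-projective elliptic bundles over such curves, which are left aside in \cite{HP}. Ruled surfaces over elliptic curves are studied by F.~A.~Denisi and H\"oring \cite{DH}. M.~Takakura \cite{Ta} gives Stein criteria for affine bundles under curvature assumptions.

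The relation between $Z_\omega$ and the Monge--Amp\`ere equation is due to S.~Semmes \cite{Se} and S.~Donaldson \cite{Do}: the leaves of a Monge--Amp\`ere foliation lift to holomorphic curves in $Z_\omega$. Our Lemma \ref{inequality} is a quantitative form of this fact. The equations that we use and the estimates in Lemma \ref{berman} are those of R.~Berman \cite{Be}, and the use of a singular barrier goes back to H.~Tsuji \cite{Ts}.

\medskip

Section 1 collects facts on canonical extensions, Monge--Amp\`ere equations and cotangent bundles. Section 2 contains the estimates and the criterion for a class to be K\"ahler. Theorem \ref{main} and Corollary \ref{albanese} are proved in Section 3.

\subsection*{Notation}

Manifolds are complex and connected. We write $dd^c=i\partial\bar\partial$. For a K\"ahler form $g$ and a real $(1,1)$-form $\alpha$ we set $\tr_g\alpha=g^{i\bar j}\alpha_{i\bar j}$ and $\Delta_gu=\tr_g dd^cu$. A form and its pullbacks are denoted by the same letter. A singular variety is of general type if its resolutions are.

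\section{Preliminaries}

In this section we describe $Z_\omega$ in coordinates and prove some standard estimates. We also reduce Theorem \ref{main} to its third case.

\subsection{Canonical extensions}\label{extensions}

Cover $X$ by open sets $X_a$ on which $\omega=dd^c\rho_a$. The forms $\partial(\rho_a-\rho_b)$ are holomorphic, and they form a cocycle representing a non-zero multiple of $[\omega]$. So $\pi:Z_\omega\to X$ is obtained by gluing the cotangent bundles $T^*X_a$ along the translations
$$p_a=p_b+\partial(\rho_a-\rho_b).$$
In particular, if $X'\to X$ is finite \'etale then $Z_\omega\times_XX'$ is a canonical extension of $X'$. It is Stein if $Z_\omega$ is.

Let $B$ be a manifold and let $U\to X\times B$ be a local biholomorphism. For a smooth real function $u$ on $U$, let $\partial_Xu$ be the component of $\partial u$ in the pullback of $\Omega_X^1$. The local forms $\partial\rho_a+\partial_Xu$ glue to a smooth map
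$$\sigma_u:U\to Z_\omega$$
over $X$, and $\sigma_u=\sigma_0+\partial_Xu$. Hence, over a compact subset of $U$, a bound on $|du|$ confines $\sigma_u$ to a compact subset of $Z_\omega$.

If $Z_\omega$ is Stein then it has a smooth exhaustion function $\varphi$ such that
\begin{equation}\label{exhaustion}
dd^c\varphi-\pi^*\omega\quad\text{is positive definite.}
\end{equation}
Indeed, it is enough to compose a strictly plurisubharmonic exhaustion with a convex function whose derivative is positive and grows fast enough.

\subsection{Monge--Amp\`ere equations}

Let $(M,\omega_M)$ be a compact K\"ahler manifold of dimension $N$. Let $\theta$ be a closed real $(1,1)$-form whose class is K\"ahler, and fix $b\ge 1$ such that $\theta\le b\,\omega_M$. By the theorem of Aubin and Yau \cite{Au,Ya}, for every $m\ge 1$ there is a unique smooth function $u$ such that
\begin{equation}\label{MA}
g:=\theta+dd^cu>0\qquad\text{and}\qquad g^N=e^{mu}\omega_M^N .
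\end{equation}
At a maximum point of $u$ we have $g\le b\,\omega_M$. So on the whole of $M$ we have
\begin{equation}\label{upper}
mu\le N\log b .
\end{equation}

Set $\tau:=\tr_{\omega_M}g$. The Aubin--Yau inequality (see, e.g., \cite{Si}) says that a K\"ahler form $g$ with $g^N=e^F\omega_M^N$ satisfies
$$\Delta_g\log\tau\ge \frac{\Delta_{\omega_M}F}{\tau}-c_0\tr_g\omega_M ,$$
where $c_0>0$ depends only on $\omega_M$. In our case $\Delta_{\omega_M}F=m(\tau-\tr_{\omega_M}\theta)\ge m(\tau-Nb)$. Therefore
\begin{equation}\label{AY}
\Delta_g\log\tau\ge \frac m2-c_0\tr_g\omega_M\qquad\text{wherever }\tau\ge 2Nb .
\end{equation}

\begin{Lemma}\label{berman}
Let $W\subsetneq M$ be a closed analytic subset, possibly empty. Let $\chi\le 0$ be a smooth function on $M\setminus W$ that tends to $-\infty$ along $W$. Assume that $\theta+dd^c\chi\ge\delta\omega_M$ for some $0<\delta\le 1$. Then there are constants $c$ and $m_0$, depending only on $\omega_M$, $b$ and $\delta$, such that for $m\ge m_0$ we have
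$$u\ge\chi-c\qquad\text{and}\qquad \tau\le c\,e^{-c\chi}.$$
\end{Lemma}

\begin{proof}
The function $u-\chi$ attains its minimum at a point of $M\setminus W$. At this point $g\ge\delta\omega_M$, so $mu\ge N\log\delta$. As $\chi\le0$, we get $u-\chi\ge N\log\delta$ everywhere.

Set $k=c_0/\delta$ and consider $H=\log\tau-k(u-\chi)$. It attains its maximum at a point of $M\setminus W$. We have
$$\Delta_g(u-\chi)=N-\tr_g(\theta+dd^c\chi)\le N-\delta\tr_g\omega_M .$$
If $\tau\ge 2Nb$ at the maximum point then (\ref{AY}) gives $0\ge m/2-kN$. So for $m>2kN$ we have $\tau<2Nb$ at this point, and hence $H\le\log(2Nb)-kN\log\delta$ everywhere. Together with (\ref{upper}) this gives the second inequality.
\end{proof}

We will recognize K\"ahler classes by the following result \cite[Theorem 0.1]{DP}.

\begin{Theorem}[Demailly--P\u aun]\label{DP}
The K\"ahler cone of $M$ is a connected component of the set of classes $\alpha\in H^{1,1}(M,\mathbb R)$ such that $\int_\Sigma\alpha^{\dim\Sigma}>0$ for every irreducible analytic subset $\Sigma\subset M$ of positive dimension.
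\end{Theorem}

\subsection{Curves on varieties of general type}

The following lemma is known, and we include a proof for completeness.

\begin{Lemma}\label{curves}
In Theorem \ref{main}, each of the conditions (1) and (2) implies (3).
\end{Lemma}

\begin{proof}
Set $d=\dim Y$ and fix an ample divisor on $Y$. It is enough to show that every non-zero torsion free quotient $\cQ$ of $\Omega^1_Y$ has positive degree. Indeed, a general complete intersection curve $C$ of high degree is smooth and lies in the smooth locus of $Y$ (for $d=1$ we take $C=Y$). By the restriction theorem \cite{Fl}, applied to the factors of the Harder--Narasimhan filtration, all quotients of $\Omega_Y^1|_C$ then have positive degree. So this bundle is ample by \cite{Ha}.

Assume that $\cQ$ has rank $r>0$ and degree at most $0$.

In case (1), $K_Y$ is pseudoeffective, so $\det\cQ$ is pseudoeffective by \cite{CP}. Hence it is numerically trivial. Then the determinant of the kernel of $\Omega_Y^1\to\cQ$ is a big line bundle contained in $\Omega_Y^{d-r}$. But by Bogomolov's theorem \cite{Bo} a line bundle contained in $\Omega^{d-r}_Y$ has Iitaka dimension at most $d-r$, a contradiction.

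In case (2), the $1$-forms coming from the torus generate $\Omega_Y^1$ at a general point. So there is a generically bijective map $\cO_Y^{\oplus r}\to\cQ$. Since $\deg\cQ\le0$, it is bijective in codimension one. Dualizing, we get a non-zero vector field on the normal variety $Y$. This is impossible, as a variety of general type has a finite automorphism group.
\end{proof}

\section{Stein extensions and the K\"ahler cone}

This section contains the analytic part of the proof. Its main result is the following criterion.

\begin{Theorem}\label{criterion}
Let $(X,\omega)$ be a compact K\"ahler manifold for which $Z_\omega$ is Stein. Let $(M,\omega_M)$ be another compact K\"ahler manifold and let $W\subsetneq M$ be a closed analytic subset. Let $\theta$ and $\gamma\ge 0$ be closed real $(1,1)$-forms on $M$. Assume that:
\begin{enumerate}
\item[(a)] the class of $\theta_t:=\theta+t\gamma$ is K\"ahler for every $t>0$,
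\item[(b)] there is a smooth function $\psi$ on $M\setminus W$ that tends to $-\infty$ along $W$ and satisfies $\theta+dd^c\psi\ge\omega_M$,
\item[(c)] there are a manifold $B$, an open neighbourhood $U$ of $W$ and a local biholomorphism $U\to X\times B$ such that, on $U$, the forms $\theta-\omega$ and $\gamma$ are pulled back from $B$,
\item[(d)] there is a smooth function $h$ on $U$ such that $\omega+dd^ch>0$.
\end{enumerate}
Then the class of $\theta$ is K\"ahler.
\end{Theorem}

Until the end of the section we work under these assumptions. We set $n=\dim X$ and $N=\dim M$. We fix an exhaustion $\varphi$ as in (\ref{exhaustion}) and an open set $U_1$ with $W\subset U_1\Subset U$. Norms are taken with respect to $\omega_M$ unless another metric is indicated.

On $U$ we use coordinates $z_1,\dots,z_N$, of which the first $n$ come from $X$ and the others from $B$. They give coordinates
$$(w^1,\dots,w^{2n})=(z_1,\dots,z_n,p_1,\dots,p_n)$$
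on $Z_\omega$. Let $g=\theta_t+dd^cu$. By (c), the components $p_k=\partial(\rho_a+u)/\partial z_k$ of $\sigma_u$ satisfy
\begin{equation}\label{dbar}
\frac{\partial p_k}{\partial\bar z_j}=g_{k\bar j}\qquad\text{for }1\le k\le n\text{ and }1\le j\le N .
\end{equation}

\subsection{A differential inequality}

\begin{Lemma}\label{inequality}
For every compact subset $K\subset Z_\omega$ there is a constant $c_K>0$ with the following property. Let $g=\theta_t+dd^cu$ be a K\"ahler form and write $g^N=e^F\omega_M^N$. Then at every point of $\overline U_1\cap\sigma_u^{-1}(K)$ we have
$$\Delta_g(\varphi\circ\sigma_u)\ge\tr_g\omega-c_K\bigl(1+|dF|+\tr_{\omega_M}g\bigr).$$
\end{Lemma}

\begin{proof}
We can work in finitely many relatively compact charts. Write $\sigma^A=w^A\circ\sigma_u$, denote derivatives by subscripts and sum over repeated indices. The chain rule gives
\begin{align*}
\Delta_g(\varphi\circ\sigma_u)={}&g^{i\bar j}\varphi_{A\bar B}\,\sigma^A_i\,\overline{\sigma^B_j}
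+g^{i\bar j}\varphi_{A\bar B}\,\sigma^A_{\bar j}\,\overline{\sigma^B_{\bar i}}\\
&+2\operatorname{Re}\bigl(g^{i\bar j}\varphi_{AB}\,\sigma^A_i\sigma^B_{\bar j}\bigr)
+2\operatorname{Re}\bigl(\varphi_A\,\Delta_g\sigma^A\bigr).
\end{align*}
The second term is non-negative. By (\ref{exhaustion}) there is $\epsilon>0$, depending only on $K$, such that the first term is at least
$$\tr_g\omega+\epsilon\sum_A|\partial\sigma^A|_g^2 .$$

The first $n$ components of $\sigma_u$ are holomorphic. For the others, (\ref{dbar}) and the closedness of $g$ give
$$g^{i\bar j}(p_k)_{\bar j}=\delta^i_k\qquad\text{and}\qquad
\Delta_gp_k=g^{i\bar j}\partial_ig_{k\bar j}=g^{i\bar j}\partial_kg_{i\bar j}=\partial_k\log\det(g_{i\bar j}).$$
The second equality shows that the absolute value of the fourth term is at most $c(1+|dF|)$. The first one shows that the third term equals
$$2\operatorname{Re}\sum_{A}\sum_{k\le n}\varphi_{Ap_k}\sigma^A_k .$$
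Since $|\sigma^A_k|\le|\partial\sigma^A|_g\,(g_{k\bar k})^{1/2}$, the absolute value of this sum is at most $\epsilon\sum_A|\partial\sigma^A|^2_g+c'\tr_{\omega_M}g$. The constants $c$ and $c'$ depend only on $K$, so the lemma follows.
\end{proof}

\subsection{A uniform estimate}

\begin{Proposition}\label{uniform}
There is a constant $c$ such that for every $0<t\le1$ there is a K\"ahler form $g=\theta_t+dd^cu$ with $g\le c\,\omega_M$ on $U_1$.
\end{Proposition}

\begin{proof}
Fix $b\ge1$ with $\theta_1\le b\,\omega_M$. Let $u=u_{t,m}$ be the solution of (\ref{MA}) for the form $\theta_t$, and let $\tau=\tr_{\omega_M}g$. We show that $g$ has the required property if $m$ is large enough in terms of $t$. Below, $c$ denotes constants independent of $t$ and $m$, and $c_t$ denotes constants independent of $m$.

\medskip

\emph{Step 1. Estimates that do not use the Stein property.}
We can assume that $\psi\le0$. By (\ref{upper}) and Lemma \ref{berman} with $\chi=\psi$, the functions $u$ and $\tau$ are bounded on compact subsets of $M\setminus W$, uniformly in $t$ and in large $m$. Since $\Delta_{\omega_M}u=\tau-\tr_{\omega_M}\theta_t$, interior elliptic estimates give
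\begin{equation}\label{boundary}
|du|+\tau\le c\qquad\text{on }\partial U_1 .
\end{equation}
By (a) we can also apply Lemma \ref{berman} with a smooth function $\chi$ on $M$ that depends on $t$. By the $L^p$-estimates for the Laplacian and the Sobolev embedding, for large $m$ we get
\begin{equation}\label{fixed-t}
\sup_M\tau+\|u\|_{C^{1,1/2}(M)}\le c_t .
\end{equation}

We claim that for all $t$ and $\epsilon>0$ there is $\delta>0$ such that for large $m$ we have
\begin{equation}\label{degenerate}
\tr_g\omega_M\ge Ne^{m\delta/N}\qquad\text{wherever }|du|\ge\epsilon .
\end{equation}
Assume that $|du|\ge\epsilon$ at a point $z$. Follow the geodesic from $z$ in the direction of the gradient for a small time $r$. By (\ref{fixed-t}), $u$ increases by at least $\epsilon r-c_tr^{3/2}$. We choose $r$, depending only on $t$ and $\epsilon$, so that this number is positive, and we call it $2\delta$. For large $m$ we have $\sup u\le\delta$ by (\ref{upper}), and hence $u(z)\le-\delta$. The inequality of arithmetic and geometric means and (\ref{MA}) give $\tr_g\omega_M\ge Ne^{-mu/N}$, which proves the claim.

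\medskip

\emph{Step 2. The gradient.}
Set
$$Q:=\varphi\circ\sigma_u+h .$$
By (d) there is $a>0$ such that $\omega+dd^ch\ge a\,\omega_M$ on $\overline U_1$. If $\sigma_u(\overline U_1)$ is contained in a compact set $K$, then Lemma \ref{inequality} with $F=mu$ gives
\begin{equation}\label{Q}
\Delta_gQ\ge a\tr_g\omega_M-c_K\bigl(1+m|du|+\tau\bigr)\qquad\text{on }\overline U_1 .
\end{equation}
By (\ref{fixed-t}) we can use this with a set $K$ that depends on $t$ but not on $m$.

Let $z$ be a maximum point of $Q$ on $\overline U_1$. If $z\in U_1$ then (\ref{Q}) and (\ref{fixed-t}) give $\tr_g\omega_M\le c_tm$ at $z$. By (\ref{degenerate}) with $\epsilon=1$, for large $m$ this forces $|du|(z)<1$. If $z\in\partial U_1$ then $|du|(z)\le c$ by (\ref{boundary}). In both cases $\sigma_u(z)$ lies in a fixed compact set, so $Q\le c$ on $\overline U_1$.

Since $\varphi$ is an exhaustion, there is a compact set $K\subset Z_\omega$ \emph{independent of $t$} such that for $m\ge m(t)$ we have
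\begin{equation}\label{gradient}
\sigma_u(\overline U_1)\subset K\qquad\text{and}\qquad |Q|\le c\ \text{ on }\overline U_1 .
\end{equation}

\medskip

\emph{Step 3. The Laplacian.}
We now use (\ref{Q}) with this set $K$. Set $k=(c_0+1)/a$ and let $z$ be a maximum point of $\log\tau+kQ$ on $\overline U_1$. Suppose that $z\in U_1$ and $\tau(z)\ge 2Nb$. Then (\ref{AY}) and (\ref{Q}) show that at $z$ we have
$$\frac m2+\tr_g\omega_M\le kc_K\bigl(1+m|du|+\tau\bigr).$$
Set $\epsilon=1/(4kc_K)$. If $|du|(z)\le\epsilon$ then this inequality and (\ref{fixed-t}) give $m/4\le c_t$. If $|du|(z)\ge\epsilon$ then, using also (\ref{degenerate}), we get $Ne^{m\delta/N}\le c_tm$. Both are false for large $m$.

So for large $m$ either $\tau(z)<2Nb$ or $z\in\partial U_1$. By (\ref{boundary}) we have $\tau(z)\le c$ in both cases. By the choice of $z$ and (\ref{gradient}) we conclude that $\tau\le c$ on $\overline U_1$.
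\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

By (a) and Theorem \ref{DP}, it is enough to show that $\int_\Sigma\theta^d>0$ for every irreducible analytic subset $\Sigma\subset M$ of dimension $d>0$. So we need a positive lower bound for $\int_\Sigma\theta_t^d$ that is independent of $t\in(0,1]$.

\medskip

\emph{Case 1: $\Sigma\not\subset W$.}
By (b) the function $\psi$ is quasi-plurisubharmonic on $M$, and it is not identically $-\infty$ on $\Sigma$. So the class of $\theta_t-\omega_M$ is pseudoeffective on a resolution of $\Sigma$. Since the classes of $\theta_t$ and $\omega_M$ are K\"ahler on $M$, we get
$$\int_\Sigma\theta_t^d\ge\int_\Sigma\theta_t^{d-1}\wedge\omega_M\ge\dots\ge\int_\Sigma\omega_M^d>0 .$$

\emph{Case 2: $\Sigma\subset W$.}
Let $g=\theta_t+dd^cu$ be as in Proposition \ref{uniform}. On $U$ consider the complex $(1,1)$-form
$$\alpha:=\omega-i\bar\partial(\partial_Xu)=i\sum_{k\le n}\sum_{j\le N}g_{k\bar j}\,dz_k\wedge d\bar z_j .$$
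The form $\alpha^d-\omega^d$ is $\bar\partial$-exact on $U$. By Stokes' theorem and (d) we have
$$\int_\Sigma\alpha^d=\int_\Sigma\omega^d=\int_\Sigma(\omega+dd^ch)^d>0 .$$

At a smooth point of $\Sigma$ choose an $\omega_M$-orthonormal basis $e_1,\dots,e_d$ of the tangent space of $\Sigma$ in which $g$ is diagonal, with eigenvalues $\mu_1,\dots,\mu_d$. Let $P$ be the projection of $T_U=T_X\oplus T_B$ onto the first summand. In this basis the matrix of $\alpha|_\Sigma$ has entries $\langle Pe_i,e_j\rangle_g$. Since $g\le c\,\omega_M$, we have
$$|\langle Pe_i,e_j\rangle_g|\le|Pe_i|_g\,|e_j|_g\le c\,\mu_j^{1/2}.$$
So the determinant of this matrix has absolute value at most $c\,(\mu_1\cdots\mu_d)^{1/2}$. On $\Sigma$ we have $g^d=\mu_1\cdots\mu_d\,\omega_M^d$. Hence the Cauchy--Schwarz inequality gives
$$\Bigl(\int_\Sigma\omega^d\Bigr)^2\le c\int_\Sigma\omega_M^d\cdot\int_\Sigma g^d=c\int_\Sigma\omega_M^d\cdot\int_\Sigma\theta_t^d ,$$
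where $c$ does not depend on $t$. This is the required bound. \qed

\section{Maps onto varieties of general type}

In this section we prove the results stated in the introduction.

\subsection{Contraction of the graph}

Let $Y$ be a normal projective variety and let $C\subset Y$ be a curve as in Theorem \ref{main}(3). Let $\Gamma\subset Y\times C$ be the graph of the inclusion. Its conormal bundle is $\Omega_Y^1|_C$, so it is ample. The contraction of $\Gamma$ need not be projective, but we can make it so in the \'etale topology.

\begin{Lemma}\label{contraction}
There are a projective variety $S$, a point $s\in S$ with a Zariski open neighbourhood $S^\circ$, and a closed subvariety $V\subset S\times Y\times C$ with the following properties.
\begin{enumerate}
\item The projection $q:V\to S$ is an isomorphism over $S\setminus\{s\}$.
\item The open set $V^\circ=q^{-1}(S^\circ)$ is \'etale over $Y\times C$.
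\item The reduced fiber $\Gamma'$ of $q$ over $s$ is mapped isomorphically onto $\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Grauert's criterion \cite{Gr}, a compact submanifold with ample conormal bundle is exceptional. So there is a holomorphic map $Y\times C\to S_0$ onto a normal compact complex space, which contracts $\Gamma$ to a point $s_0$ and is an isomorphism elsewhere. The space $S_0$ is Moishezon. By \cite[Theorem 7.3]{Ar} this map is a morphism of proper algebraic spaces.

Choose an irreducible affine \'etale neighbourhood $(S^\circ,s)\to(S_0,s_0)$ such that $s$ is the only point over $s_0$ and $S^\circ\setminus\{s\}$ is smooth. Set $V^\circ=S^\circ\times_{S_0}(Y\times C)$. It is \'etale over $Y\times C$, and it is the closure in $S^\circ\times Y\times C$ of the graph of the induced morphism $S^\circ\setminus\{s\}\to Y\times C$.

Take a projective compactification $S$ of $S^\circ$. By Hironaka's theorem, after blowing up $S$ outside $S^\circ$ we can assume that the last morphism extends to $S\setminus\{s\}$. Then the closure $V$ of its graph has the required properties.
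\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{curves} we can assume that (3) holds. Let $\omega$ be any K\"ahler form on $X$. We construct data that satisfy conditions (a)--(d) of Theorem \ref{criterion} but not its conclusion. This shows that $Z_\omega$ is not Stein.

\medskip

\emph{Step 1. The manifold $M$.}
We use the notation of Lemma \ref{contraction}. The space
$$X\times_YV^\circ=(X\times C)\times_{Y\times C}V^\circ$$
is \'etale over $X\times C$, so it is smooth. The preimage of $\Gamma'$ in this space is compact, and the projection to $X$ identifies it with $f^{-1}(C)$. Since $f$ is surjective, this preimage has an irreducible component $W_0$ that maps onto $C$. Let $M^\circ$ be the connected component of $X\times_YV^\circ$ containing $W_0$, and let $W\subset M^\circ$ be the preimage of $\Gamma'$. We have $W\ne M^\circ$, since $\dim M^\circ=\dim X+1$.

Let $\overline M$ be the closure of $M^\circ$ in $X\times_YV$. It is an analytic subset of $X\times C\times S$, and its part over $V^\circ$ is $M^\circ$. Let $M\to\overline M$ be a resolution obtained by blow-ups with smooth centers lying outside $M^\circ$. We regard $M^\circ$ as an open subset of $M$.

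Fix an ample line bundle $\cL$ on $C$ with a Hermitian metric of positive curvature form $\eta$. Fix also a projective embedding of $S$, and let $\xi$ be the curvature form of the Fubini--Study metric on $\cO_S(1)$. The form $\omega+\eta+\xi$ is K\"ahler on $\overline M$. The usual construction of K\"ahler forms on blow-ups gives a closed real $(1,1)$-form $\kappa$ on $M$, vanishing near $W$, such that
$$\omega_M:=\omega+\eta+\xi+\kappa$$
is a K\"ahler form.

\medskip

\emph{Step 2. The function $\psi$.}
Set $d=\dim W_0$. Since $W_0$ embeds into $X$ and maps onto $C$, we have $\int_{W_0}\omega^{d-1}\wedge\eta>0$. So we can fix a positive integer $\Lambda$ such that
\begin{equation}\label{negative}
\int_{W_0}(\omega-\Lambda\eta)^d=\int_{W_0}\omega^d-d\Lambda\int_{W_0}\omega^{d-1}\wedge\eta<0 .
\end{equation}
Let $\cL_V$ be the pullback of $\cL$ to $V$. Choose $k>0$ such that $q_*(\cL_V^{-\Lambda-1})\otimes\cO_S(k)$ is globally generated. Then the line bundle $\cL_V^{-\Lambda-1}\otimes q^*\cO_S(k)$ has sections $s_1,\dots,s_l$ that generate it outside $\Gamma'$. They all vanish on $\Gamma'$, because the bundle has negative degree on this curve. Hence the function
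$$\psi:=\log\sum_j|s_j|^2$$
is smooth on $M\setminus W$ and tends to $-\infty$ along $W$. It satisfies
\begin{equation}\label{psi}
k\xi-(\Lambda+1)\eta+dd^c\psi\ge0 .
\end{equation}

\medskip

\emph{Step 3. The boundary class.}
For $\lambda\le\Lambda$ set
$$\vartheta_\lambda:=\omega-\lambda\eta+(k+1)\xi+\kappa=\omega_M+k\xi-(\lambda+1)\eta .$$
By (\ref{psi}) we have $\vartheta_\lambda+dd^c\psi\ge\omega_M$. The form $\vartheta_{-1}$ is K\"ahler. The forms $\xi$ and $\kappa$ restrict to zero on $W_0$, so (\ref{negative}) shows that the class of $\vartheta_\Lambda$ is not K\"ahler. The K\"ahler cone is open and $\eta\ge0$. So there is $\lambda_0\in(-1,\Lambda]$ such that the class of $\vartheta_\lambda$ is K\"ahler for $\lambda<\lambda_0$ but not for $\lambda=\lambda_0$.

The form $\xi$ has a potential near $s$. Hence there is a smooth function $\rho$ on $M$ such that $dd^c\rho=(k+1)\xi$ near $W$. Set
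$$\theta:=\vartheta_{\lambda_0}-dd^c\rho,\qquad\gamma:=\eta,\qquad B:=C .$$
Then the class of $\theta$ is not K\"ahler and condition (a) holds. Condition (b) holds with the function $\psi+\rho$. On a small neighbourhood $U\subset M^\circ$ of $W$ we have $\theta=\omega-\lambda_0\eta$, which gives condition (c).

\medskip

\emph{Step 4. Condition (d).}
Near each point of $\Gamma$ take the sum of the squared absolute values of local generators of the ideal of $\Gamma$ in $Y\times C$. Gluing these sums with a partition of unity, we get a smooth function $h$ near $\Gamma$. At the points of $\Gamma$ the form $dd^ch$ is semipositive with kernel $T_\Gamma$. We pull $h$ back to a neighbourhood of $W$.

At a point of $W$ the form $\omega+dd^ch$ is semipositive. Let $(v,w)\in T_X\oplus T_C$ lie in its kernel. Then $v=0$, so $(0,w)\in T_Y\oplus T_C$ is tangent to $\Gamma$. Since $\Gamma$ is the graph of an embedding, $w=0$. So $\omega+dd^ch$ is positive along $W$, and after shrinking $U$ it is positive on $U$. \qed

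\begin{Remark}\label{not-nef}
In the situation of Theorem \ref{main} the bundle $T_X$ is not nef. To see this, let $\widetilde W\to W_0$ be a resolution. The map $f^*\Omega_Y^1\to\Omega_X^1$ is non-zero on $\widetilde W$, because $\widetilde W$ maps onto $C$. Fix a point $y\in C$. For large $j$ the bundle $\operatorname{Sym}^j(\Omega_Y^1|_C)\otimes\cO_C(-y)$ is globally generated. So the pullback of $\operatorname{Sym}^j\Omega_X^1$ to $\widetilde W$ has a non-zero section that vanishes over $y$. But a non-zero section of the dual of a nef bundle has no zeroes (see \cite[Proposition 1.16]{DPS}).
\end{Remark}

\subsection{The Albanese map}

We use the following theorem of Y.~Kawamata \cite[Theorems 13 and 23]{Ka}. Let $Y$ be a normal compact complex variety with a finite map to a complex torus. Then either $Y$ is a torus, or a finite \'etale cover of $Y$ maps holomorphically onto a normal projective variety of general type and positive dimension that has a finite map to a torus.

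\begin{proof}[Proof of Corollary \ref{albanese}]
Let $X\to Y\to A$ be the Stein factorization of the Albanese map. If $Y$ is not a torus then some finite \'etale cover of $X$ maps onto a variety as in Theorem \ref{main}(2). This is impossible, since by Subsection \ref{extensions} the cover has a Stein canonical extension. So $Y$ is a torus, and the universal property of the Albanese map gives $Y=A$. This proves the first assertion, both for $X$ and for its finite \'etale covers.

Now assume that $a^*D=mD'$ for a prime divisor $D$ and some $m\ge2$. Let $\nu:A\to A$ be the multiplication by $m$. The divisor $D_1=\nu^*D$ is reduced and its first Chern class is $m^2c_1(D)$. Since $\operatorname{Pic}^0(A)$ is divisible, $\cO_A(D_1)$ has an $m$-th root. Let $Y_1\to A$ be the corresponding cyclic cover branched along $D_1$.

Let $X_1\to A$ be the base change of $a$ by $\nu$, and let $X_2$ be a component of the normalization of $X_1\times_AY_1$. The pullback of $D_1$ to $X_1$ is divisible by $m$, so $X_2$ is finite \'etale over $X_1$, and hence over $X$. Therefore the Albanese map $X_2\to A_2$ is surjective with connected fibers. The composition $X_2\to Y_1\to A$ factors through a surjective map of tori $A_2\to A$. Since $Y_1\to A$ is finite, the map $X_2\to Y_1$ also factors through $A_2$. It follows that the pullback of $D_1$ to $A_2$ is divisible by $m$. But this pullback is non-zero and reduced, because $A_2\to A$ is a surjective submersion. This contradiction proves the second assertion.
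\end{proof}

\end{document}
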